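# Good complexifications with a smooth divisor at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A good complexification of a closed manifold $M$ is a smooth affine real variety whose complex points deformation retract onto its real locus $M$. Totaro asked whether $M$ must then carry a metric of nonnegative curvature. We treat the varieties of dimension $n\ge2$ that can be compactified by a smooth divisor. We prove that the mod 2 cohomology ring of $M$ has one generator, that the compactification is Fano, that $\pi_1(M)$ has order at most 2, and that $M$ is rationally elliptic. If $n\le4$, or $n\equiv3 \pmod 4$, or $H^2(M;\mathbf F_2)\ne0$, the variety is the standard complexification of a sphere or of a real or complex projective space.

## Introduction

A smooth affine variety $U$ over $\mathbf R$ is a *good complexification* of a closed manifold $M$ if $M=U(\mathbf R)$ and the inclusion $M\subset U(\mathbf C)$ is a homotopy equivalence. Kulkarni [Ku] showed that this forces $\chi(M)\ge0$. Totaro [T] constructed good complexifications for large classes of nonnegatively curved manifolds, and asked whether every manifold with a good complexification admits nonnegative sectional curvature. With Bott's conjecture, this predicts that the universal cover of $M$ is rationally elliptic.

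The answer is positive in dimension at most 3 (Biswas and Mj [BM]). In any dimension, Biswas, Mj and Parameswaran [BMP] fibre a finite cover of $M$ over a torus, with a fibre whose virtual first Betti number is zero. McLean [Mc] proved rational ellipticity for simply connected $M$, assuming that $U$ is symplectomorphic to $T^*M$.

We consider the case $U=X\setminus D$, where $X$ is smooth and projective and $D$ is a *smooth* divisor. The compact symmetric spaces of rank one have complexifications of this kind. By Burns and Leung [BL], so do Zoll manifolds with entire Grauert tubes. Under that metric hypothesis, $X$ was identified for spheres in [BL] and for manifolds of type $\mathbf{CP}^k$ in [LS]. We make no metric or symplectic assumption.

Our first result is that $H^*(M;\mathbf F_2)$ is a truncated polynomial ring on one generator (Theorem 1.4). This is the mod 2 conclusion of the theorem of Bott [Bo] and Samelson [Sa] on manifolds whose geodesics are all closed; see [FLS] for a contact version. As in Samelson's proof, we embed the ring in that of $\mathbf{RP}^n$. The geodesic flow is replaced by rotation around $D$, which complex conjugation reverses. We have no transversality for this rotation, and the necessary odd degree comes instead from a computation with Steenrod squares.

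We then apply the Libgober–Wood identity [LW] to both $X$ and $D$, a method used by Peternell [P] and Li and Peternell [LP] for compactifications of homology cells. It shows that $X$ is Fano, that $|\pi_1(M)|\le2$, and that $M$ is rationally elliptic (Theorem 2.4). A second use of conjugation gives the parity of the index of $X$. As a result we determine $(X,D)$, and answer Totaro's question for it, whenever $n\le4$, or $n\equiv3\pmod4$, or $H^2(M;\mathbf F_2)\neq0$ (Theorem 2.6).

Totaro's question for an arbitrary divisor at infinity is not settled here. The cases that remain for a smooth divisor are listed in Section 2.5.

## 1. The cohomology of the real locus and monodromy at infinity

### 1.1. Conjugation and rotation around the divisor

Throughout the paper, $X$ is a smooth, geometrically connected, projective variety over $\mathbf R$ of dimension $n\ge2$, and $D\subset X$ is a smooth divisor defined over $\mathbf R$. We assume that $U=X\setminus D$ is a good complexification of the closed manifold $M$. Varieties are identified with their sets of complex points. We write $c$ for complex conjugation and $G=\{1,c\}$. In this section cohomology has coefficients in $\mathbf F_2$, and $x$ is the generator of $H^1_G(\mathrm{pt})$.

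The set $M$ is compact and dense in the manifold $X(\mathbf R)$, so the two are equal. Hence $G$ acts freely on $D$, and
$$B=D/G$$
is a closed manifold of real dimension $2n-2$.

Choose a $G$-invariant Hermitian metric on $X$. The exponential map identifies a small disc bundle in the normal bundle of $D$ with an invariant tubular neighbourhood of $D$ disjoint from $M$. Let $N$ be its boundary, and $V$ the complement of its interior. Then $V$ is a deformation retract of $U$.

The circle acts freely on $N$, with quotient $D$. As the differential of $c$ is antilinear,
$$c(\zeta q)=\bar\zeta\,c(q),\qquad \zeta\in S^1,\ q\in N. \tag{1.1}$$
For Milnor fibrations, the corresponding relation between conjugation and monodromy is due to [DP] and [MP].

The normal bundle of $D$ descends to a real plane bundle $E$ on $B$, whose circle bundle is
$$\pi\colon N/G\to B .$$
By (1.1), $c$ reverses the orientation of the fibres, so $w_1(E)=x$. Put $w=w_2(E)$. The Gysin sequence is
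$$\cdots\to H^{j-2}(B)\xrightarrow{\,w\,}H^j(B)\xrightarrow{\pi^*}H^j(N/G)\xrightarrow{\pi_*}H^{j-1}(B)\xrightarrow{\,w\,}H^{j+1}(B)\to\cdots \tag{1.2}$$

### 1.2. The link at infinity

Let $R=H^*(N/G)=H_G^*(N)$. Since $M\subset V$ is a homotopy equivalence, restriction gives a ring homomorphism
$$H^*(M)[x]=H^*_G(M)\cong H_G^*(V)\longrightarrow R,$$
which commutes with Steenrod squares. Let $\nu$ be the normal bundle of $M$ in $X$.

**Lemma 1.1.** *This homomorphism induces an isomorphism*
$$R\cong H^*(M)[x]\big/\big(x^n+w_1(\nu)x^{n-1}+\dots+w_n(\nu)\big).$$

*Proof.* Remove from $V$ an invariant open tubular neighbourhood of $M$. The result is a compact manifold $W$ with boundary $N\sqcup S$, where $S$ is the sphere bundle of $\nu$ with the antipodal action.

By excision, $H^*(W,S)=H^*(V,M)=0$. Poincaré–Lefschetz duality then gives $H^*(W,N)=0$. By the Borel spectral sequence, the equivariant cohomology of both pairs vanishes too. Therefore
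$$R\cong H^*_G(W)\cong H_G^*(S)=H^*(\mathbf P(\nu)),$$
compatibly with restriction from $V$. Now apply the projective bundle formula. ∎

We regard $H^*(M)$ as a subring of $R$. Dividing by the ideal generated by $H^{>0}(M)$ gives a homomorphism
$$\varepsilon\colon R\to\mathbf F_2[x]/(x^n).$$
Let $\mu$ be the generator of $H^n(M)$. By Lemma 1.1, $\mu x^{n-1}$ generates the top cohomology of $N/G$. Set
$$a=\pi_*\mu\in H^{n-1}(B).$$

**Proposition 1.2.** *We have $wa=0$ and $Sq^i a=x^ia$ for all $i$. Moreover,*
$$a^2=x^{n-1}a\ne0 .$$

*Proof.* The equality $wa=0$ follows from (1.2). Let $\tau$ be the Thom class of $E$, and $\delta$ the coboundary of the pair formed by its disc and circle bundles. Then $\delta\mu=a\tau$.

Since $\mu$ is a top class on $M$, its total square is $Sq\,\mu=\mu$. Applying $\delta$ and using $Sq\,\tau=(1+x+w)\tau$, we obtain
$$(1+x+w)\,Sq\,a=a .$$
Because $wa=0$, this gives $Sq\,a=(1+x)^{-1}a$. In particular
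$$a^2=Sq^{n-1}a=x^{n-1}a=\pi_*(\mu x^{n-1}).$$
This is nonzero, since (1.2) shows that $\pi_*$ is injective in degree $2n-1$. ∎

### 1.3. A theorem of Bott–Samelson type

**Proposition 1.3.** *There is an injective homomorphism of graded rings*
$$\Phi\colon H^*(M)\to\mathbf F_2[y]/(y^{n+1}),\qquad \deg y=1 .$$

*Proof.* Let $G$ act on $S^1$ by conjugation. By (1.1), the action and the projection define two maps
$$\rho,\ \mathrm{pr}\colon (S^1\times N)/G\to N/G .$$
The map $\mathrm{pr}$ is the circle bundle of $\mathbf R\oplus L$, where $L$ is the real line bundle with $w_1(L)=x$. Collapsing the section $\zeta=1$ gives the Thom space of $L$. If $y$ is its Thom class, then
$$H^*((S^1\times N)/G)=R\oplus Ry,\qquad y^2=xy .$$
The maps $\rho$ and $\mathrm{pr}$ agree on that section. So for $b\in R$ we can write
$$\rho^*b=b+(\Delta b)\,y,$$
where $\Delta b=\mathrm{pr}_*\rho^*b$.

The group $G$ acts freely on $D$, and $N\to D$ is a principal circle bundle. Hence $(\mathrm{pr},\rho)$ identifies $(S^1\times N)/G$ with the fibre product of two copies of $N/G$ over $B$. By base change,
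$$\Delta=\pi^*\pi_* .$$

Define $\Phi$ as the composition of ring homomorphisms
$$H^*(M)\subset R\xrightarrow{\ \rho^*\ }R\oplus Ry\xrightarrow{\ \varepsilon\ }\mathbf F_2[x,y]/(x^n,\ y^2+xy).$$
For $b\in H^j(M)$ with $j>0$, the class $\Phi(b)=\varepsilon(\Delta b)y$ is either $0$ or $x^{j-1}y=y^j$. Thus $\Phi$ takes values in the subring generated by $y$, which is $\mathbf F_2[y]/(y^{n+1})$.

By the projection formula and Proposition 1.2,
$$\pi_*(\mu\cdot\Delta\mu)=a^2\neq0 .$$
The class $\mu$ annihilates the kernel of $\varepsilon$. It follows that
$$\varepsilon(\pi^*a)=\varepsilon(\Delta\mu)=x^{n-1}, \tag{1.3}$$
so $\Phi(\mu)=y^n\ne0$. By Poincaré duality every nonzero homogeneous class in $H^*(M)$ divides $\mu$. Hence $\Phi$ is injective. ∎

**Theorem 1.4.** *There are positive integers $d$ and $k$, with $n=kd$, such that*
$$H^*(M;\mathbf F_2)=\mathbf F_2[u]/(u^{k+1}),\qquad \deg u=d .$$
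*Either $k=1$ or $d\in\{1,2,4,8\}$.*

*Proof.* Let $\Sigma$ be the set of $j\in\{0,\dots,n\}$ for which $y^j$ lies in the image of $\Phi$. If $i,j\in\Sigma$ and $i+j\le n$, then $i+j\in\Sigma$. By Poincaré duality, $\Sigma$ is stable under $j\mapsto n-j$.

For $i\le j$ in $\Sigma$ we therefore have $i+(n-j)\in\Sigma$, and so $j-i\in\Sigma$. Hence $\Sigma$ consists of the multiples of its least positive element $d$, and the image of $\Phi$ is generated by $y^d$.

The last assertion is Adams' theorem [A]: if the mod 2 cohomology of a space is a truncated polynomial ring on a class $u$ with $u^2\ne0$, then $\deg u\in\{1,2,4,8\}$. ∎

*Remark.* This section applies to any compact connected complex manifold $X$ with an antiholomorphic involution. It is enough that $D$ be a smooth invariant hypersurface disjoint from the fixed set $M$, and that $M\subset X\setminus D$ induce an isomorphism in mod 2 cohomology.

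## 2. Classification

From now on $d$ and $k$ are the integers of Theorem 1.4.

### 2.1. The Hodge numbers of the compactification

In this subsection cohomology has rational coefficients.

**Lemma 2.1.** *The divisor $D$ is connected and ample. Its class spans the $(-1)$-eigenspace of $c^*$ on $H^2(X)$. In particular $c_1(X)=\kappa[D]$ for some $\kappa\in\mathbf Q$.*

*Proof.* The divisor is connected because $U$ is affine of dimension at least 2. So the kernel of $H^2(X)\to H^2(U)$ is spanned by $[D]$. Conjugation acts trivially on $H^2(U)=H^2(M)$, so every anti-invariant class lies in this kernel.

The class of a divisor defined over $\mathbf R$ is anti-invariant. This applies to $D$, to the canonical class, and to an ample divisor defined over $\mathbf R$. The class of the last is a positive multiple of $[D]$, since $D$ is effective. Thus $D$ is ample. ∎

Let $Y$ be a projective manifold of dimension $m$. By the hard Lefschetz theorem, a primitive class of degree $m+1-r$ generates a string of $r$ classes, in degrees $m+1-r,\ m+3-r,\ \dots,\ m-1+r$. We say that $Y$ has *type* $(r_1,\dots,r_l)$ if its cohomology is a sum of strings of these lengths and $h^{i,j}(Y)=0$ for $i\neq j$.

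**Lemma 2.2.** *One of the following holds.*

(a) *$d$ is even, $X$ has type $(1,d+1,2d+1,\dots,n+1)$, and $D$ has type $(d,2d,\dots,n)$.*

(b) *$n$ is odd, $X$ has type $(n+1)$, and $D$ has type $(n,1)$.*

(c) *$d=1$, $n$ is even, $X$ has type $(n+1)$, and $D$ has type $(n)$.*

*If $d\ge2$, then $H^*(M;\mathbf Q)=\mathbf Q[u]/(u^{k+1})$ with $\deg u=d$.*

*Proof.* By Theorem 1.4, the three conditions on $d$ and $n$ are exhaustive.

If $d\ge2$, no two consecutive mod 2 cohomology groups of $M$ are nonzero. The integral cohomology then has no 2-torsion, and the last assertion follows from Theorem 1.4. If $d=1$, then $Sq^1u^j=ju^{j+1}$. The Bockstein spectral sequence shows that $M$ has the rational Betti numbers of $\mathbf{RP}^n$.

Let $P^j\subset H^j(X)$ be the primitive cohomology. Let $K$ be the kernel of the Gysin map $H^{n-1}(D)\to H^{n+1}(X)$. The Lefschetz theorems give $H^j(D)=H^j(X)$ for $j<n-1$, and $H^{n-1}(D)=H^{n-1}(X)\oplus K$. Combined with the Gysin sequence of $D\subset X$, they also give
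$$H^j(U)\cong P^j\quad(j<n),\qquad 0\to P^n\to H^n(U)\to K\to0 .$$

All Betti numbers of $U$ are at most 1. A rational Hodge structure of rank one has even weight and Hodge type $(i,i)$. Thus $K=0$ for even $n$, and $P^n=0$ for odd $n$.

A nonzero $P^j$ contributes a string of length $n-j+1$ to $X$, and one of length $n-j$ to $D$. A nonzero $K$ contributes a string of length 1 to $D$. Substituting the Betti numbers of $M$ gives (a), (b) and (c). ∎

### 2.2. The canonical class and the fundamental group

For a compact complex manifold $Y$ of dimension $m$, put $\lambda(Y)=c_1c_{m-1}[Y]$. The identity of Libgober and Wood [LW] can be written as
$$3\sum_i(-1)^i(2i-m)^2\,\chi(Y,\Omega^i)=m\,\chi(Y)+2\lambda(Y).$$
If $Y$ has type $(r_1,\dots,r_l)$, a string of length $r$ contributes $r(r^2-1)$ to the left side. Hence
$$\chi(Y)=\sum_j r_j,\qquad 2\lambda(Y)=\sum_j r_j(r_j^2-1-m). \tag{2.1}$$

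**Proposition 2.3.** *In the three cases of Lemma 2.2 we have, respectively,*
$$\kappa\in\Big\{\frac{n+d}2,\ \frac{n+2}2\Big\},\qquad \kappa\in\Big\{n,\ \frac{n+1}2\Big\},\qquad \kappa\in\Big\{n+1,\ \frac{n+1}2\Big\}.$$

*Proof.* Let $e$ be the value on $D$ of $[D]\,c_{n-2}(D)$. The normal bundle sequence gives
$$\lambda(X)=\kappa\,(\chi(D)+e),\qquad \lambda(D)=(\kappa-1)e .$$
Eliminating $e$, we find
$$\kappa^2-\Big(1+\frac{\lambda(X)-\lambda(D)}{\chi(D)}\Big)\kappa+\frac{\lambda(X)}{\chi(D)}=0. \tag{2.2}$$

In case (a), let $S_i$ be the sum of the $i$-th powers of $0,d,\dots,n$, with $S_0=k+1$. Then
$$nS_0=2S_1,\qquad 3S_2=(2n+d)S_1,\qquad 2S_3=n(n+d)S_1 .$$
Formula (2.1) gives
$$\chi(D)=S_1,\qquad 2\lambda(D)=S_3-nS_1,\qquad 2\lambda(X)=S_3+3S_2-nS_1 .$$
So the roots of (2.2) have sum $1+(2n+d)/2$ and product $(n+d)(n+2)/4$.

In the other two cases, $2\lambda(X)=n(n+1)^2$. In case (b), $\chi(D)=n+1$ and $2\lambda(D)=(n-1)^2(n+1)$. The roots have sum $(3n+1)/2$ and product $n(n+1)/2$.

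In case (c), $\chi(D)=n$ and $2\lambda(D)=n^2(n-1)$. The roots have sum $3(n+1)/2$ and product $(n+1)^2/2$. ∎

**Theorem 2.4.** *The variety $X$ is Fano.*

(i) *If $d=1$, then $\pi_1(M)=\mathbf Z/2$, and $[D]$ is twice a primitive element of the lattice $H^2(X;\mathbf Z)$.*

(ii) *If $d\ge2$, then $[D]$ is a primitive element of this lattice, and $M$ is simply connected and rationally elliptic.*

*Proof.* By Proposition 2.3, $\kappa>0$, so $X$ is Fano. It is therefore simply connected, and $\operatorname{Pic}X=H^2(X;\mathbf Z)$ is torsion free.

Let $\gamma\in\pi_1(U)$ be the class of a fibre of $N\to D$. It normally generates $\pi_1(U)$, because $X$ is simply connected. Since $U$ is affine, the Morse theory of Andreotti and Frankel shows that $V$ is obtained from $N$, up to homotopy, by attaching cells of dimension at least $n\geq2$. So $\pi_1(N)\to\pi_1(U)$ is onto. The fibre is central in $\pi_1(N)$, and hence $\pi_1(U)$ is cyclic, generated by $\gamma$.

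The exact sequence
$$H_2(X;\mathbf Z)\xrightarrow{\ \cdot D\ }\mathbf Z\to H_1(U;\mathbf Z)\to0$$
shows that the order of $\gamma$ is the divisibility of $[D]$. Conjugation acts trivially on $H_1(U;\mathbf Z)=H_1(M;\mathbf Z)$, and it sends $\gamma$ to $-\gamma$ by (1.1). The order is thus 1 or 2. It is 2 exactly when $H^1(M;\mathbf F_2)\ne0$, that is, when $d=1$.

If $d\ge2$, the rational cohomology ring of $M$ has one generator by Lemma 2.2. Its minimal model then has at most two generators, so $M$ is rationally elliptic. ∎

When $d=1$ we shall see that $M=\mathbf{RP}^n$. So the universal cover of $M$ is rationally elliptic in every case.

### 2.3. The parity of the index

We return to coefficients in $\mathbf F_2$ and to the notation of Section 1. When $d\ge2$, Theorem 2.4 shows that $\kappa$ is an integer and that $c_1(X)=\kappa[D]$ holds integrally.

**Proposition 2.5.** *Suppose that $d=n$ and $n\equiv0$ or $3\pmod4$. Then $\kappa=n$.*

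*Proof.* Write $n=2p+1$ or $n=2p+2$, where $p$ is odd. It suffices to prove that $\kappa\equiv n\pmod 2$, because the other root in Proposition 2.3 has the opposite parity.

Here $R$ has the basis $x^i,\ \mu x^i$, for $0\le i<n$. By (1.2), the map $\mathbf F_2[x,w]\to H^*(B)$ is bijective in degrees less than $n$. We regard $a$ as a polynomial in $x$ and $w$. By (1.3), it contains the monomial $x^{n-1}$.

By (1.2) again, multiplication by $w$ is injective on $H^{n-2}(B)$, and its kernel on $H^{n-1}(B)$ is $\{0,a\}$. Therefore:

$(*)$ *If a homogeneous polynomial of degree $n$ or $n+1$ is divisible by $w$ and vanishes in $H^*(B)$, then it equals $0$ or $wa$.*

From $Sq\,w=w(1+x+w)$ we get $Sq^1(x^jw^i)=(i+j)\,x^{j+1}w^i$. For even $i$ we also get
$$Sq^2(x^jw^i)=\Big(\tbinom i2+\tbinom j2\Big)x^{j+2}w^i. \tag{2.3}$$
Call a polynomial *even* if it involves only even powers of $w$. The annihilator of $x$ in $H^*(B)$ is the image of the transfer $\mathrm{tr}\colon H^*(D)\to H^*(B)$. In particular it is stable under Steenrod squares.

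We now construct a class $t\in H^{2n-2-2p}(B)$ such that
$$xt=0,\qquad w^pt\ne0,\qquad Sq^2t=(n-1)\,wt. \tag{2.4}$$

*The case $n=2p+1$.* Let $t$ be the even part of $a$. Then $Sq^1a=x(a+t)$, and comparison with Proposition 1.2 gives $xt=0$.

Since $wa=0$, we have $at=ax^{n-1}\neq0$. Since $xt=0$, this shows that $a$ contains the monomial $w^p$ and that $w^pt\ne0$.

By Poincaré duality, the annihilator of $x$ in $H^{n+1}(B)$ is dual to $H^{n-3}(B)/xH^{n-4}(B)$. It has dimension one, so it is spanned by $wt$. Thus $Sq^2t=\alpha wt$ for some $\alpha\in\mathbf F_2$.

Choose $\beta\in\mathbf F_2$ so that the polynomial
$$g=Sq^2t+\beta x^2t+\alpha wt$$
is divisible by $w$. It vanishes in $H^*(B)$. As $p$ is odd, $t$ has degree at most $p-1$ in $w$. By (2.3), $g$ has degree at most $p$ in $w$, whereas $wa$ has degree $p+1$. So $g=0$ by $(*)$. The first two terms of $g$ are even, and $wt$ is not. Hence $\alpha=0$, which proves (2.4).

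*The case $n=2p+2$.* Now $a=xb$, where $b$ has degree $2p$ and contains $x^{2p}$. The polynomial $Sq^1a+xa$ is $x^2$ times the part of $b$ with odd powers of $w$. It is zero by Proposition 1.2 and $(*)$. So $b$ is even and $Sq^1b=0$.

By (2.3), $Sq^2b=x^2b'$ with $b'$ even. The polynomial $b'$ contains $x^{2p}$, because $\binom{2p}2$ is odd. Hence
$$Sq^2a+x^2a=x^3(b+b')$$
is divisible by $w^2$, which $wa$ is not. Proposition 1.2 and $(*)$ give $b'=b$.

Put $t=wb$. This class is nonzero by $(*)$, and
$$xt=wa=0,\qquad Sq^2t=w^2b+wx^2b=wt .$$
By Poincaré duality, $t$ has nonzero product with some monomial of degree $2p$. As $xt=0$, that monomial is $w^p$. This proves (2.4).

*Conclusion.* Write $t=\mathrm{tr}\,\ell$. Let $h\in H^2(D)$ be the pullback of $w$, which is the reduction of $[D]|_D$. Then $w_2(D)=(\kappa-1)h$. Since $p-1$ is even, $Sq^1$ and $Sq^2$ vanish on $h^{p-1}$. Wu's formula on the oriented manifold $D$ gives
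$$(\kappa-1)\,h^p\ell=Sq^2(h^{p-1}\ell)=h^{p-1}Sq^2\ell .$$
Applying the transfer, we obtain $(\kappa-1)\,w^pt=w^{p-1}Sq^2t$. By (2.4), $\kappa\equiv n\pmod2$. ∎

### 2.4. Identification of the real variety

We use two theorems about a Fano manifold $X$ of dimension $n$ with $-K_X=rH$, where $H$ is an ample divisor and $r$ is an integer.

- (Kobayashi–Ochiai [KO].) If $r\ge n+1$, then $r=n+1$ and $(X,H)\cong(\mathbf P^n,\mathcal O(1))$. If $r=n$, then $X$ is a quadric and $H$ is its hyperplane class.
- (Wiśniewski [W].) If $2r\ge n+2$ and $X$ has Picard number at least 2, then $X\cong\mathbf P^{r-1}\times\mathbf P^{r-1}$.

**Theorem 2.6.** *Let $U=X\setminus D$ be a good complexification of $M$, with $X$ and $D$ smooth and projective and $n\ge2$. The following descriptions hold over $\mathbf R$.*

(i) *If $d=1$, then $X=\mathbf P^n$, $D=\{\sum z_i^2=0\}$, and $M=\mathbf{RP}^n$.*

(ii) *If $d=2$, then $X=\mathbf P^k\times\mathbf P^k$ with $c(z,z')=(\bar z',\bar z)$, $D=\{\sum z_iz_i'=0\}$, and $M=\mathbf{CP}^k$.*

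(iii) *If $d=n$ and $n\equiv0$ or $3\pmod 4$, then $U$ is the affine quadric $\{z_0^2+\dots+z_n^2=1\}$, $X$ is its projective closure, and $M=S^n$.*

*One of these cases occurs whenever $n\le4$, or $n\equiv3\pmod4$, or $H^2(M;\mathbf F_2)\ne0$. The manifold $M$ then admits a metric of positive sectional curvature.*

*Proof.* (i) By Theorem 2.4, $D$ is linearly equivalent to $2H$ with $H$ ample. Thus $-K_X=2\kappa H$, and $2\kappa$ is an integer at least $n+1$ by Proposition 2.3. So $X$ is a complex projective space and $D$ is a quadric. Since $X$ has real points, its real structure is the standard one. The quadric has no real points, so its equation is definite.

(ii) The two roots in Proposition 2.3 coincide, and $\kappa=k+1$. By Lemma 2.2, $X$ has Picard number 2. Hence $X\cong\mathbf P^k\times\mathbf P^k$, and $D$ has bidegree $(1,1)$.

By Lemma 2.1, $c^*$ is not $-1$ on $H^2(X;\mathbf Q)$, so $c$ exchanges the factors. After changing coordinates on one factor, $c(z,z')=(\bar z',\bar z)$. The invariant divisor $D$ is then given by a Hermitian form. The form is definite because $D$ has no real points.

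(iii) By Proposition 2.5, $-K_X=nD$. The linear system $|D|$, which is defined over $\mathbf R$, therefore embeds $X$ as a quadric. Its equation is indefinite, and is definite on the hyperplane that cuts out $D$. Up to sign it has signature $(n+1,1)$, which gives the stated coordinates.

The last assertions follow from the values of $d$ allowed by Theorem 1.4. ∎

**Corollary 2.7.** *An exotic sphere of dimension $n\equiv0$ or $3\pmod4$ has no good complexification with a smooth divisor at infinity.* ∎

Some exotic spheres, such as the Gromoll–Meyer 7-sphere, do have good complexifications [T]. Every smooth projective real compactification of these must have a singular boundary.

### 2.5. The remaining cases

Theorem 2.6 leaves two families in which we have not identified $X$ or constructed a metric:

- $d=n\geq5$, with $n\equiv1$ or $2\pmod4$, and $\kappa=(n+1)/2$ or $(n+2)/2$ respectively;
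- $d\in\{4,8\}$, with $k\ge2$.

In the first family, the other value $\kappa=n$ gives the standard sphere by the proof of (iii). In both families Theorems 1.4 and 2.4 apply. Thus $X$ is Fano, and $M$ is simply connected and rationally elliptic, with singly generated cohomology over $\mathbf F_2$ and over $\mathbf Q$.
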